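\documentclass{amsart}

\usepackage{amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\numberwithin{equation}{subsection}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\hw{\widehat{w}}
\def\hl{\widehat{\lambda}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Uniform polynomial approximation in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponent $\hw_n(\xi)$ measures how small a polynomial of degree at
most $n$ can be made at $\xi$, for every large bound on its height.
Dirichlet's theorem gives $\hw_n(\xi) \geq n$ for transcendental
$\xi$. A problem going back to work of Davenport and Schmidt asks
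whether the inequality can be strict when $n \geq 3$. We show that for
Laurent series over a finite field it can be strict for every
$n \geq 5$, and also for $n = 3, 4$ if the characteristic is at least
$5$. The same holds for uniform simultaneous approximation to
$\xi, \ldots, \xi^n$. For a set of $n$ of positive lower density we
obtain $\hw_n(\xi) \geq n + c\, n^{1/3}$.

The examples are binomial series with $p$-adic exponents. They are
limits of roots of binomials, chosen so that the multiples of one
binomial beat Dirichlet's bound until the next one becomes available.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of paper}

Let $\xi$ be a transcendental real number, and let $n \geq 1$. The
exponent $\hw_n(\xi)$ is the supremum of the numbers $w$ such that,
for \emph{every} large $B$, some nonzero integer polynomial $P$ of
degree at most $n$ and height at most $B$ satisfies
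$|P(\xi)| \leq B^{-w}$. A dual exponent $\hl_n(\xi)$ measures uniform
simultaneous rational approximation to $\xi, \ldots, \xi^n$. By
Dirichlet's theorem,
\begin{equation}
\label{dirichlet}
\hw_n(\xi) \geq n \qquad \text{and} \qquad \hl_n(\xi) \geq 1/n .
\end{equation}
Upper bounds for these exponents were the main tool in the work of
Davenport and Schmidt on approximation by algebraic integers
\cite{DS}. They proved, among other things, that
$\hw_n(\xi) \leq 2n-1$.

The basic question is whether the inequalities (\ref{dirichlet}) can
be strict. For $n = 1$ they cannot. For $n = 2$, Roy \cite{Roy} found
numbers with $\hw_2(\xi) = (3 + \sqrt{5})/2$. For $n \geq 3$ this is a
long-standing problem (see the survey \cite{Bsurvey}), and progress
has consisted of better upper bounds, such as those in \cite{BS},
\cite{PR} and \cite{Poels}.

The same exponents are defined when $\Z$ and $\mathbb{R}$ are replaced
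by $\F_q[T]$ and $\F_q((1/T))$. They are studied in this setting by
Bugeaud and Zhang \cite{BZ} and by Bugeaud and Ooto \cite{BO}. To our
knowledge, no series with $\hw_n(\xi) > n$ was known for any
$n \geq 3$. We answer the question for Laurent series in every degree
$n \geq 5$, and in degrees $3$ and $4$ outside characteristics $2$
and $3$.

\begin{theorem}
\label{thmA}
Let $q$ be a power of a prime $p$. Let $n \geq 3$, and assume that
$n \geq 5$ if $p \leq 3$. Then there are uncountably many
transcendental series $\xi \in \F_q((1/T))$ such that
\[
\hw_n(\xi) > n \qquad \text{and} \qquad \hl_n(\xi) > 1/n .
\]
\end{theorem}

In fact, no upper bound of the form $n + O(1)$ holds, in any
characteristic $p$.

\begin{theorem}
\label{thmB}
There are a constant $c_p > 0$ and a set $\mathcal{N}_p$ of positive
integers of positive lower density with the following property. For
each $n \in \mathcal{N}_p$ there are uncountably many transcendental
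series $\xi \in \F_q((1/T))$ such that
\[
\hw_n(\xi) \geq n + c_p\, n^{1/3} .
\]
\end{theorem}

Our series have the form $\xi = u^\omega$, where $u = 1 + 1/T$ and
$\omega \in \Z_p$. Because $u^{p^j} = 1 + T^{-p^j}$, a congruence
$a \omega \equiv b \pmod{p^j}$ makes the binomial $X^a - u^b$ very
small at $\xi$. The use of Frobenius to produce exceptional
approximations goes back to Mahler \cite{Mahler}. Rational
approximation to algebraic binomial series was studied in this way by
Osgood \cite{Osgood} and de~Mathan \cite{deMathan}.

For a uniform exponent, the difficulty is to leave no range of heights
uncovered. We choose a sequence of binomials in which the order of
contact of two consecutive members equals the degree of their
resultant, the largest value possible. Resultants of consecutive
approximating polynomials also underlie the upper bounds in \cite{DS}
and \cite{BS}. Here they lead to a lower bound: suitable multiples of
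each binomial beat Dirichlet's theorem at all heights up to that of
the next one.

Section~\ref{expsection} restates the exponents in terms of orders of
vanishing. Section~\ref{chainsection} constructs the sequences of
binomials, which we call ``chains.'' Section~\ref{mainsection}
estimates their exponents, and the two theorems are proved in
subsection~\ref{proofsubsection}. We end with two examples. In the
first, the exponent of an explicit transcendental series is computed
exactly.

\subsection{Further directions}

Theorem~\ref{thmA} leaves open the four cases with $p \in \{2,3\}$ and
$n \in \{3,4\}$. In these cases there are too few integers prime to
$p$ to serve as degrees of the binomials. The method depends on
Frobenius, and it says nothing about real numbers.

It would also be interesting to know the size of
$\sup_\xi \hw_n(\xi)$ as $n$ grows. In particular, we do not know
whether it exceeds $(1+c)n$ for some $c > 0$ and all large $n$.

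\subsection{Notation and conventions}

We fix a prime $p$ and a power $q$ of $p$, and we put
\[
z = 1/T, \qquad u = 1 + z .
\]
The $z$-adic valuation on $\F_q((z))$ is denoted by $\ord$, and
$|f| = q^{-\ord f}$. The distance from $f$ to $\F_q[T]$ is denoted by
$\| f \|$. The words ``algebraic'' and ``transcendental'' refer to the
field $\F_q(T)$. There are only countably many algebraic series. The
height of a polynomial in $\F_q[T][X]$ is the largest absolute value
of its coefficients.

Let $\xi \in \F_q((z))$. Then $\hw_n(\xi)$ is the supremum of the
numbers $w$ such that, for all large integers $H$, there is a
polynomial $P \in \F_q[T][X]$ of degree at most $n$ and height at most
$q^H$ with
\[
0 < |P(\xi)| \leq q^{-wH} .
\]
Similarly, $\hl_n(\xi)$ is the supremum of the numbers $\lambda$ such
that, for all large integers $D$, there is a nonzero $x \in \F_q[T]$
of degree at most $D$ with
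\[
\| x \xi^i \| \leq q^{-\lambda D} \qquad (i = 1, \ldots, n).
\]

For $e \in \Z_p$, let
$u^e = \sum_{i \geq 0} \binom{e}{i} z^i \in \F_p[[z]]$. The map
$e \mapsto u^e$ is a continuous homomorphism. If $e = v e'$, where $v$
is a power of $p$ and $e'$ is a $p$-adic unit, then
$u^e = (1 + z^v)^{e'}$, and so
\begin{equation}
\label{frob}
\ord (u^e - 1) = v .
\end{equation}
In particular, $e \mapsto u^e$ is injective.

\section{Uniform exponents}
\label{expsection}

In this section $n \geq 1$, and $\xi \in \F_q[[z]]$ is a series which
is not algebraic of degree at most $n$. The results are standard, and
we include their short proofs.

\subsection{Orders of vanishing}

For integers $d, H \geq 0$, let $V(d,H)$ be the space of polynomials
in $\F_q[z,X]$ of degree at most $d$ in $X$ and at most $H$ in $z$.
The monomials $X^i u^j$ with $0 \leq i \leq d$ and $0 \leq j \leq H$
form a basis. For $d \leq n$, put
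\[
\nu_d(H) = \max \{ \ord F(\xi) : 0 \neq F \in V(d,H) \} .
\]

\begin{lemma}
\label{orders}
We have $\nu_d(H) \geq (d+1)H$ for $0 \leq d \leq n$, and
\[
\hw_n(\xi) = \liminf_{H \to \infty} \frac{\nu_n(H)}{H} - 1 .
\]
\end{lemma}

\begin{proof}
The inequality $\ord F(\xi) \geq (d+1)H$ amounts to $(d+1)H$ linear
conditions on a space of dimension $(d+1)(H+1)$. This proves the first
assertion. Multiplication by $T^H$ identifies $V(n,H)$ with the set of
polynomials in $\F_q[T][X]$ of degree at most $n$ and height at most
$q^H$. Since $|T^H F(\xi)| = q^{H - \ord F(\xi)}$, the second
assertion follows.
\end{proof}

\subsection{Transference}

The next proposition is the uniform version of Khintchine's
transference inequality. It reduces the assertion about $\hl_n$ in
Theorem~\ref{thmA} to the assertion about $\hw_n$.

\begin{proposition}
\label{transfer}
If $\hw_n(\xi) > w > n$, then
\[
\hl_n(\xi) \geq \frac{w}{(n-1)w + n} > \frac{1}{n} .
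\]
\end{proposition}

\begin{proof}
Let $H$ be large. Choose a nonzero polynomial $P$ of degree at most
$n$ and height at most $q^H$ with $|P(\xi)| \leq q^{-wH}$. Since
$|P(\xi)| < 1$, the polynomial $P$ is not constant in $X$. Put
\[
E = \lfloor (wH - 1)/n \rfloor, \qquad J = E - H > 0, \qquad
D = nE - J .
\]
Let $U$ be the space of elements of $\F_q[T]$ of degree at most $D$.
Let $W$ be the space of polynomials $A = \sum_{i=1}^n A_i X^i$ with
$A_i \in \F_q[T]$ and $\deg A_i < E$. Pair $x \in U$ with $A \in W$ by
taking the coefficient of $T^{-1}$ in $x A(\xi)$.

The $J$ polynomials $T^j (P - P(0))$, $0 \leq j < J$, are linearly
independent elements of $W$. They are orthogonal to $U$. Indeed, for
$x \in U$ we have $x T^j P(0) \in \F_q[T]$ and
\[
|x T^j P(\xi)| \leq q^{D + J - 1 - wH} \leq q^{-2} .
\]
So the pairing has rank at most $nE - J = D < \dim U$, and some
nonzero $x \in U$ is orthogonal to $W$. This means that
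$\| x \xi^i \| < q^{-E}$ for $i = 1, \ldots, n$.

As $H$ runs through the large integers, $D$ tends to infinity by
bounded steps, and $E/D$ tends to $w/((n-1)w + n)$. This proves the
first inequality. The second is equivalent to $w > n$.
\end{proof}

\section{Chains of binomials}
\label{chainsection}

This section constructs the series used in the main theorems. We start
with the numerical data, and then attach to them a $p$-adic exponent
and a sequence of binomials.

\subsection{Chains}

\begin{definition}
A \textnormal{chain} is a sequence $(a_k, h_k, v_k)_{k \geq 0}$ of
triples of positive integers such that the $a_k$ are prime to $p$, the
$v_k$ are strictly increasing powers of $p$, and
\begin{equation}
\label{chaineq}
a_k h_{k+1} + a_{k+1} h_k = v_k \qquad (k \geq 0).
\end{equation}
\end{definition}

Note that $a_k$ and $h_k$ are coprime, because a common divisor
divides $v_k$ and is prime to $p$. The next proposition produces
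chains with prescribed $a_k$.

\begin{proposition}
\label{construct}
Let $a_0, a_1, \ldots$ be positive integers prime to $p$, with
$\gcd(a_0, a_1) = 1$. Let $Q_1, Q_2, \ldots$ be powers of $p$ greater
than $1$. Suppose that
\[
m_k = \frac{Q_k a_{k-1} - a_{k+1}}{a_k}
\]
is a positive integer for each $k \geq 1$. Let $v_0 > a_0 a_1$ be a
power of $p$. Then there are positive integers $h_0, h_1$ with
$a_0 h_1 + a_1 h_0 = v_0$, and for any such pair the recursions
\begin{equation}
\label{recursion}
v_k = Q_k v_{k-1}, \qquad h_{k+1} = m_k h_k + Q_k h_{k-1}
\qquad (k \geq 1)
\end{equation}
define a chain. For $k \geq 2$ we have $h_{k-1} \leq h_k$ and
\begin{equation}
\label{ratio}
m_k \leq h_{k+1}/h_k \leq m_k + Q_k .
\end{equation}
\end{proposition}

\begin{proof}
Choose $h_0 \in \{1, \ldots, a_0\}$ with
$a_1 h_0 \equiv v_0 \pmod{a_0}$. Then $h_1 = (v_0 - a_1 h_0)/a_0$ is a
positive integer. From (\ref{recursion}) we get
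\[
a_k h_{k+1} + a_{k+1} h_k = Q_k (a_{k-1} h_k + a_k h_{k-1}),
\]
which gives (\ref{chaineq}) by induction. The inequalities follow at
once from (\ref{recursion}).
\end{proof}

\subsection{The series of a chain}

Fix a chain. Put $b_k = (-1)^k h_k$ and
$\omega_k = b_k / a_k \in \Z_p$. By (\ref{chaineq}),
\begin{equation}
\label{difference}
\omega_{k+1} - \omega_k = (-1)^{k+1} \frac{v_k}{a_k a_{k+1}} .
\end{equation}
Hence the $\omega_k$ converge to an element $\omega \in \Z_p$, and
\begin{equation}
\label{distance}
\omega - \omega_k \in v_k \Z_p^\times .
\end{equation}
We call $\xi = u^\omega$ the \emph{series of the chain}. The
\emph{binomials of the chain} are
\[
P_k =
\begin{cases}
X^{a_k} - u^{h_k} & \text{if $k$ is even,} \\
u^{h_k} X^{a_k} - 1 & \text{if $k$ is odd.}
\end{cases}
\]
Thus $P_k$ has degree $a_k$ in $X$ and degree $h_k$ in $z$.

\begin{lemma}
\label{contact}
We have $\ord P_k(\xi) = v_k$.
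\end{lemma}

\begin{proof}
Up to a power of $u$, the value $P_k(\xi)$ equals
$u^{a_k(\omega - \omega_k)} - 1$. Apply (\ref{distance}) and
(\ref{frob}).
\end{proof}

\subsection{A divisibility criterion}

A polynomial of small height which is as small at $\xi$ as $P_k$ is
must be a multiple of $P_k$. We need two forms of this statement.

\begin{proposition}
\label{divides}
Let $F \in V(n,H)$ satisfy $\ord F(\xi) \geq v_k$. Assume one of the
following:
\begin{enumerate}
\item $a_k H + n h_k < v_k$;
\item $n < a_k + a_{k+1}$ and $H < h_{k+1}$.
\end{enumerate}
Then $P_k$ divides $F$ in $\F_q[z,X]$.
\end{proposition}

\begin{proof}
Consider the lattice
\[
\Lambda = \{ (i,j) \in \Z^2 : i \omega + j \equiv 0 \pmod{v_k} \},
\]
which has index $v_k$ in $\Z^2$. We claim that every
$(i,j) \in \Lambda$ with $|i| \leq n$ and $|j| \leq H$ is an integer
multiple of $(a_k, -b_k)$.

By (\ref{distance}), $v_k$ divides $i b_k + j a_k$. In case (1) this
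integer has absolute value less than $v_k$, so it vanishes. The claim
follows because $a_k$ and $b_k$ are coprime.

In case (2), note that $(a_k, -b_k)$ and $(a_{k+1}, -b_{k+1})$ lie in
$\Lambda$. Their determinant is $\pm v_k$ by (\ref{chaineq}), so they
form a basis. Write
\[
(i,j) = m (a_k, -b_k) + m' (a_{k+1}, -b_{k+1}).
\]
If $m m' > 0$, then $|i| \geq a_k + a_{k+1} > n$. If $m' \neq 0$ and
$m m' \leq 0$, then $|j| \geq h_{k+1} > H$, since $b_k$ and $b_{k+1}$
have opposite signs. So $m' = 0$, and the claim is proved.

Now write $F = \sum c_{ij} X^i u^j$, so that
$F(\xi) = \sum c_{ij} u^{i \omega + j}$. Modulo $z^{v_k}$, the series
$u^e$ depends only on the class of $e$ modulo $v_k$, and
$1, u, \ldots, u^{v_k - 1}$ are linearly independent. The hypothesis
on $F(\xi)$ therefore says that the $c_{ij}$ sum to zero over each
coset of $\Lambda$. By the claim, the ratio of two monomials of $F$ in
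the same coset is a power of $X^{a_k} u^{-b_k}$. Hence $P_k$ divides
$F$ in $\F_q[u^{\pm 1}, X^{\pm 1}]$. Since $P_k$ is prime to $uX$, it
also divides $F$ in $\F_q[u,X] = \F_q[z,X]$.
\end{proof}

\section{The exponents of a chain}
\label{mainsection}

We now estimate $\hw_n(\xi)$ for the series $\xi$ of a chain, and then
choose the chains which prove the theorems. Given $n$ and a chain, put
\[
s_k = \lfloor n / a_k \rfloor, \qquad r_k = n + 1 - s_k a_k, \qquad
\delta_k = s_k (a_{k+1} - r_k) \frac{h_k}{h_{k+1}} .
\]
Thus $r_k - 1$ is the remainder of $n$ on division by $a_k$, and
$1 \leq r_k \leq a_k$.

\subsection{Admissible chains}

\begin{definition}
A chain is \textnormal{$n$-admissible} if, for all large $k$,
\[
a_k \leq n, \qquad r_k < a_{k+1}, \qquad h_{k+1} \geq 3 s_k h_k .
\]
\end{definition}

In an $n$-admissible chain the $h_k$ are eventually increasing and
tend to infinity.

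\begin{lemma}
The series of an $n$-admissible chain is not algebraic of degree at
most $n$.
\end{lemma}

\begin{proof}
Suppose that $F(\xi) = 0$, where $0 \neq F \in V(n,H)$. Take $k$
large, so that in particular $h_k > H$. Since
$n < (s_k + 1) a_k \leq 2 s_k a_k$, we have
\[
a_k H + n h_k < 3 s_k a_k h_k \leq a_k h_{k+1} < v_k .
\]
By Proposition~\ref{divides}, $P_k$ divides $F$. This is impossible,
because $P_k$ has degree $h_k > H$ in $z$.
\end{proof}

So the results of Section~\ref{expsection} apply to $\xi$. The
following estimate is the main step of the paper.

\begin{proposition}
\label{lower}
The series $\xi$ of an $n$-admissible chain satisfies
\[
\hw_n(\xi) \geq n + \liminf_{k \to \infty} \min (a_k, \delta_k) .
\]
\end{proposition}

\begin{proof}
Let $H$ be large, and let $k$ be the large index with
$h_k \leq H < h_{k+1}$. Write $a, h, v, s, r, \delta$ for the
quantities with index $k$, and write $a', h'$ for $a_{k+1}, h_{k+1}$.

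Let $m \geq 1$ be an integer with $ma \leq n$ and $mh \leq H$. By
Lemma~\ref{orders}, there is a nonzero $A \in V(n - ma, H - mh)$ such
that
\[
\ord A(\xi) \geq (n + 1 - ma)(H - mh).
\]
The product $P_k^m A$ is a nonzero element of $V(n,H)$. Using
Lemma~\ref{contact} and the relation $v = a h' + a' h$, we obtain
\begin{equation}
\label{excess}
\begin{split}
\nu_n(H) - (n+1)H & \geq mv + (n + 1 - ma)(H - mh) - (n+1)H \\
& = m \bigl[ a (h' - H) + (a' + ma - n - 1) h \bigr] .
\end{split}
\end{equation}

If $H \geq sh$, take $m = s$. The right side of (\ref{excess}) is then
at least
\[
s (a' - r) h = \delta h' \geq \delta H .
\]
If $H < sh$, take $m = 1$. Since $a' > r$ and $h' \geq 3sh$, the right
side is then
\[
a (h' - H) - (s-1) a h + (a' - r) h \geq a s h \geq a H .
\]
In both cases $\nu_n(H)/H \geq n + 1 + \min(a, \delta)$. The result
follows from Lemma~\ref{orders}.
\end{proof}

There is a matching upper bound at the indices where $a_k = n$. We use
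it only in Example~\ref{exactexample}.

\begin{proposition}
\label{upper}
Let $\xi$ be the series of an $n$-admissible chain in which $a_k = n$
for infinitely many $k$. Then
\[
\hw_n(\xi) \leq n + \liminf_{k \to \infty, \ a_k = n} \delta_k .
\]
\end{proposition}

\begin{proof}
Let $k$ be large with $a_k = n$, so that $s_k = r_k = 1$. Put
$H = h_{k+1} - 1 \geq h_k$. If a nonzero $F \in V(n,H)$ satisfies
$\ord F(\xi) \geq v_k$, then by Proposition~\ref{divides} it is the
product of $P_k$ and a polynomial in $z$ of degree at most $H - h_k$.
Hence $\nu_n(H) \leq v_k + H - h_k$, and
\[
\frac{\nu_n(H)}{H} - 1 \leq \frac{v_k - h_k}{h_{k+1} - 1}
= (n + \delta_k) \frac{h_{k+1}}{h_{k+1} - 1} .
\]
Now apply Lemma~\ref{orders}.
\end{proof}

\subsection{Proofs of the main theorems}
\label{proofsubsection}

For Theorem~\ref{thmA} we let the degrees $a_k$ alternate between two
values. The next lemma supplies them. We write $n \bmod d$ for the
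least nonnegative residue of $n$ modulo $d$.

\begin{lemma}
\label{pair}
Let $n \geq 3$, and assume that $n \geq 5$ if $p \leq 3$. There are
coprime integers $2 \leq a < a' \leq n$, both prime to $p$, such that
$(n \bmod a') \leq a - 2$.
\end{lemma}

\begin{proof}
If $p = 2$, let $a'$ be the largest odd integer not exceeding $n$, and
let $a = a' - 2$. Then $a \geq 3$ and $(n \bmod a') \leq 1$.

Suppose that $p$ is odd. Put $d = 1$ if $n \equiv 0 \pmod p$, put
$d = 2$ if $n \equiv 1 \pmod p$, and put $d = 0$ otherwise. The
integers $a' = n - d$ and $a = n - d - 1$ are prime to $p$, and they
have the required properties if $n \geq 2d + 3$. This inequality fails
only for $(p,n) = (3,3)$, $(3,4)$ and $(5,6)$. The first two cases are
excluded. In the third, take $a = 2$ and $a' = 3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Choose $a$ and $a'$ as in Lemma~\ref{pair}. Let $a_k = a$ for even $k$
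and $a_k = a'$ for odd $k$. For even $k$ we have $r_k \leq a < a'$,
and for odd $k$ we have $r_k \leq a - 1$. So $r_k < a_{k+1}$ for
all $k$.

Let $Q > 3n$ be a power of $p$ with $Q \equiv 1 \pmod{aa'}$. Let
$(Q_k)_{k \geq 1}$ be any sequence with values in $\{Q, Q^2\}$. Then
\[
m_k = \frac{(Q_k - 1) a_{k-1}}{a_k}
\]
is an integer, and $m_k \geq 3n/a_k \geq 3 s_k$. Apply
Proposition~\ref{construct}, using the same $v_0, h_0, h_1$ for all
sequences $(Q_k)$. By (\ref{ratio}), the resulting chain is
$n$-admissible and the ratios $h_{k+1}/h_k$ are bounded. Since
$\delta_k \geq h_k / h_{k+1}$, Proposition~\ref{lower} gives
$\hw_n(\xi) > n$. Proposition~\ref{transfer} then gives
$\hl_n(\xi) > 1/n$.

Suppose that two sequences first differ at the index $k$. Their chains
have the same $\omega_k$ but different $v_k$, so by (\ref{distance})
they have different limits $\omega$. We thus obtain uncountably many
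series $\xi$. All but countably many of them are transcendental.
\end{proof}

For Theorem~\ref{thmB} we use binomials of degree about $n^{1/3}$. The
degrees are chosen so that the congruences in
Proposition~\ref{construct} can be met with $Q_k$ of size about
$n^{2/3}$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
For $t \geq 1$, put $x = p^{2t}$ and
\[
a = \frac{x - 1}{p^2 - 1}, \qquad
b = p(p-1)a + 1 = \frac{px + 1}{p + 1}, \qquad
c = p^2 a + 1 = \frac{p^2 x - 1}{p^2 - 1} .
\]
These integers are prime to $p$ and pairwise coprime. They satisfy
\[
x/p^2 \leq a \leq x, \qquad 2a < b < c \leq 2 p^2 a, \qquad
c - b = pa .
\]
Put $N_t = x^2 a / 4$, so that $p^6 \leq N_t / N_{t-1} \leq 2 p^6$.
Let $\mathcal{N}_p$ be the union, over all sufficiently large $t$, of
the sets of integers $n$ such that
\[
N_{t-1} < n \leq N_t, \qquad (n \bmod b) \leq a/2 - 1, \qquad
(n \bmod c) \leq a/2 - 1 .
\]
The last two conditions hold on $\lfloor a/2 \rfloor^2$ residue
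classes modulo $bc$. This is a proportion of all classes which is
bounded below in terms of $p$. Since $bc = o(N_t - N_{t-1})$ and
$N_t / N_{t-1}$ is bounded, $\mathcal{N}_p$ has positive lower
density.

Fix $n \in \mathcal{N}_p$ and the corresponding $t$. Then
\begin{equation}
\label{size}
4n \leq x^2 a < 8 p^6 n ,
\end{equation}
and $c \leq n$ because $t$ is large. Let $a_k = a$ for even $k$, let
$a_1 = b$, and choose $a_k \in \{b, c\}$ freely for odd $k \geq 3$.
Put
\[
Q_k =
\begin{cases}
x^2 & \text{if } a_k = a, \\
p^2 x^2 & \text{if } a_k = b, \\
p^4 x^2 & \text{if } a_k = c.
\end{cases}
\]
In each case $Q_k \equiv 1$ and $a_{k+1} \equiv a_{k-1}$ modulo $a_k$.
So $m_k$ is an integer, and
\[
m_k \geq \frac{x^2 a - c}{a_k} \geq \frac{3n}{a_k} \geq 3 s_k .
\]
Apply Proposition~\ref{construct}, using the same $v_0, h_0, h_1$ for
all choices of $(a_k)$. For even $k$ we have $r_k \leq a$ and
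$a_{k+1} > 2a$. For odd $k$ we have $r_k \leq a/2$ and $a_{k+1} = a$.
Thus $a_{k+1} - r_k \geq a/2$ for all $k$, and the chain is
$n$-admissible.

For $k \geq 2$,
\[
a_k h_{k+1} < v_k = Q_k (a_{k-1} h_k + a_k h_{k-1})
\leq 2 p^4 x^2 c\, h_k .
\]
Together with $s_k \geq n/(2a_k)$ and (\ref{size}), this gives
\[
\delta_k \geq \frac{n}{2 a_k} \cdot \frac{a}{2} \cdot
\frac{a_k}{2 p^4 x^2 c} \geq \frac{n}{16 p^6 x^2}
\geq \frac{a}{128 p^{12}} .
\]
Also $a^3 \geq x^2 a / p^4 \geq n / p^4$, so $a \geq n^{1/3}/p^2$.
Proposition~\ref{lower} now yields
\[
\hw_n(\xi) \geq n + \frac{n^{1/3}}{128 p^{14}} .
\]

Finally, suppose that two choices of the degrees first differ at the
index $k+1$. The two chains have the same $\omega_k$ and $v_k$. By
(\ref{difference}), their values of $\omega_{k+1}$ differ by
\[
\pm \frac{v_k (c - b)}{abc} = \pm \frac{p v_k}{bc} .
\]
In both chains $v_{k+1}$ is divisible by $p^2 v_k$, so
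(\ref{distance}) shows that the limits $\omega$ are different. Hence
we obtain uncountably many series, of which all but countably many are
transcendental.
\end{proof}

\subsection{Examples}

In both examples $n \geq 3$ and $p$ does not divide $n(n-1)$. Let
$Q > 1$ be a power of $p$ with $Q \equiv 1 \pmod{n(n-1)}$, so that
$Q \geq 7$. Let $a_k = n$ for even $k$ and $a_k = n - 1$ for odd $k$.
We apply Proposition~\ref{construct} with $Q_k \in \{Q, Q^2\}$ and
\[
v_0 = Q, \qquad h_0 = n - 1, \qquad h_1 = \frac{Q - (n-1)^2}{n} .
\]
By (\ref{difference}),
\[
\omega = \frac{1}{n(n-1)}
\Bigl( (n-1)^2 - \sum_{k \geq 0} (-1)^k v_k \Bigr).
\]
Put $\rho_k = a_{k+1} h_k / (a_k h_{k+1})$. We have $s_k = 1$ and
$a_{k+1} - r_k = n - 2$ for all $k$. From the definition of $\delta_k$
and from (\ref{recursion}) we get
\begin{equation}
\label{rho}
\delta_k = (n-2) \frac{a_k}{a_{k+1}} \rho_k, \qquad
\frac{1}{\rho_k} = Q_k (1 + \rho_{k-1}) - 1 \qquad (k \geq 1).
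\end{equation}
In particular $\rho_k \leq 1/(Q-1)$ and $h_{k+1} \geq 4 h_k$ for
$k \geq 1$, so the chain is $n$-admissible. Note also that
$\rho \mapsto 1/(Q(1 + \rho) - 1)$ is a contraction of $[0, \infty)$
with fixed point $1/Q$.

\begin{example}
\label{exactexample}
Let $Q_k = Q^2$ for $k = 2, 4, 8, 16, \ldots$, and let $Q_k = Q$
otherwise. As $k$ runs through the powers of $2$, we have $a_k = n$,
$\rho_{k-1} \to 1/Q$ and $\rho_k \to 1/(Q^2 + Q - 1)$. For all other
$k \geq 2$ we have $\rho_k \geq 1/(Q+1)$. Since
\[
\frac{Q^2 + Q - 1}{Q + 1} > 6 > \frac{n^2}{(n-1)^2},
\]
it follows from (\ref{rho}) that $\liminf \delta_k$ is attained along
the powers of $2$. Propositions~\ref{lower} and~\ref{upper} give the
exact value
\[
\hw_n(\xi) = n + \frac{n(n-2)}{(n-1)(Q^2 + Q - 1)} .
\]
For $n = 3$ and $p = Q = 7$, this is $3 + \frac{3}{110}$.

The series $\xi$ is transcendental. By a theorem of Mend\`es France
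and van der Poorten \cite{MvdP}, $(1+z)^\omega$ is algebraic only when
$\omega \in \Z_p$ is rational. The base-$p$ expansion of
$\sum_{k \text{ even}} (v_{k+1} - v_k)$ consists of alternating runs
of the digits $0$ and $p-1$. After the first run, the lengths of these
runs are $\log_p Q_1, \log_p Q_2, \ldots$. This sequence is not
eventually periodic, so $\omega$ is irrational.
\end{example}

\begin{example}
Let $Q_k = Q$ for all $k$. Then $\sum (-1)^k v_k = Q/(Q+1)$, so
$\omega$ is rational and $\xi$ is algebraic. We have
$\rho_k \to 1/Q$, and Proposition~\ref{lower} gives
\[
\hw_n(\xi) \geq n + \frac{(n-1)(n-2)}{nQ} .
\]
For $n = 3$ and $p = Q = 7$ we obtain the series
\[
\xi = (1 + 1/T)^{25/48} \in \F_7((1/T)),
\]
which has degree $48$ and satisfies
$\hw_3(\xi) \geq 3 + \frac{2}{21}$. Its first binomials are
\[
X^3 - u^2, \qquad u X^2 - 1, \qquad X^3 - u^{23}, \qquad
u^{99} X^2 - 1 ,
\]
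and they vanish at $\xi$ to orders $7$, $7^2$, $7^3$ and $7^4$. By
contrast, Schmidt's subspace theorem implies that $\hw_n(\xi) = n$ for
every real algebraic number $\xi$ of degree greater than $n$ (see
\cite{Bsurvey}).
\end{example}

\end{document}
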